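\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\def\dist{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\bigskip\noindent(#1) {\em #2}\bigskip\par\noindent\ignorespaces}

\title{A half-integral coarse Menger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarse Menger conjecture said that, for any two sets $S,T$ of vertices of a graph, either there are $k$ paths between them that are pairwise far apart, or a few balls of bounded radius meet every $S-T$ path. Nguyen, Scott and Seymour disproved this, whatever constant is meant by ``a few'', and even in graphs with only one vertex of degree more than three.

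We show that the statement can be rescued by allowing some of the paths to come close to one another. In graphs of bounded degree it is true half-integrally: for all $k$ and $c$, either there are $k$ paths between $S,T$ such that no ball of radius $c$ meets three of them, or a bounded number of vertices meet every $S-T$ path. The same holds, with balls in place of vertices, if boundedly many vertices have large degree, and then ``three'' is best possible. In arbitrary graphs, either there are $k$ paths such that every ball of radius $c$ meets fewer than $2\sqrt{k}$ of them, or fewer than $2\sqrt{k}$ balls of bounded radius meet every $S-T$ path. We also deduce a bounded-congestion substitute for the coarse grid conjecture in graphs of bounded degree.
\end{abstract}

\section{Introduction}

Let $S,T$ be sets of vertices of a graph $G$. By Menger's theorem~\cite{menger}, there are $k$ vertex-disjoint $S-T$ paths unless some set of fewer than $k$ vertices meets every $S-T$ path. Coarse graph theory needs a version of this in which the paths are far apart, and the separating vertices are replaced by balls of bounded radius.\footnote{Graphs are finite, and $\dist$ means distance in $G$. If $X$ is a vertex or a set of vertices, $N^r[X]$ is the set of vertices with distance at most $r$ from $X$. A {\em ball of radius $r$} is a set $N^r[v]$, where $v$ is a vertex.} Such a version, with $k-1$ balls, was conjectured by Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{wollan} and by Georgakopoulos and Papasoglu~\cite{agelos}, and both groups proved it for $k=2$. Nguyen, Scott and Seymour disproved it for $k=3$ in~\cite{counterex}, and in~\cite{weak} they went on to disprove the following weakening:

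\begin{thm}\label{weakconj}
{\bf False conjecture:} For all integers $k,d\ge 1$ there exist $\ell,m$ such that for every graph $G$ and all $S,T\subseteq V(G)$, either
\begin{itemize}
\item there are $k$ paths between $S,T$, every two of which have distance at least $d$; or
\item there are at most $m$ balls of radius $\ell$ whose union meets every $S-T$ path.
\end{itemize}
\end{thm}

They asked whether some weaker statement might still be true and serve as a coarse extension of Menger's theorem. The positive results so far restrict the graph so as to exclude the counterexample. Thus, \ref{weakconj} holds for graphs of bounded path-width (Divoux, Nguyen, Scott and Seymour~\cite{pathwidth}), for graphs on a fixed surface (Bla\v{z}ej, Pilipczuk and Protopapas~\cite{surfaces}), for every proper minor-closed class (Liu~\cite{liu}), and for graphs whose cycle space is generated by short cycles (Albrechtsen~\cite{cyclespace}).

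Here we relax the conclusion instead. Let us say a family of paths, or of sets of vertices, has {\em $c$-congestion at most $q$} if every ball of radius $c$ meets at most $q$ of its members. (Families may have repeated members, and these are counted with multiplicity.) Paths have $c$-congestion at most one exactly when they pairwise have distance more than $2c$, and so $c$-congestion two is the coarse form of a half-integral packing. Our main result is:

\begin{thm}\label{main}
For all integers $k,c\ge 1$ and $\Delta\ge 2$ there exists $m$ with the following property, where $\ell=200^kc$. For every graph $G$ and all $S,T\subseteq V(G)$, either
\begin{itemize}
\item there are $k$ paths between $S,T$ with $c$-congestion at most two; or
\item there exists $X\subseteq V(G)$ with $|X|\le m$ such that every $S-T$ path either contains a vertex of $X$, or has distance at most $\ell$ from some vertex of degree more than $\Delta$.
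\end{itemize}
\end{thm}

``Two'' cannot be replaced by ``one'' here, for any choice of $\ell,m$, because there are counterexamples to \ref{weakconj} with $k=d=3$ in which only one vertex has degree more than three~\cite[Section 3]{weak}. In particular, \ref{main} implies:

\begin{thm}\label{bdddegree}
For all integers $k,c\ge 1$ and $\Delta\ge 2$ there exists $m$ such that if $G$ has maximum degree at most $\Delta$ and $S,T\subseteq V(G)$, then either there are $k$ paths between $S,T$ with $c$-congestion at most two, or some set of at most $m$ vertices meets every $S-T$ path.
\end{thm}

Vertex-disjoint paths in such a graph can have $c$-congestion exponential in $c$; the point of \ref{bdddegree} is that the congestion depends on none of $k,c,\Delta$. The closest earlier result, which we will use, is the following theorem of Gartland, Korhonen and Lokshtanov~\cite{gartland} and Hendrey, Norin, Steiner and Turcotte~\cite{turcotte}. It handles distance two, and \ref{bdddegree} extends it half-integrally to all distances (with a worse bound).

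\begin{thm}\label{induced}
For every integer $D\ge 1$ there is an integer $\lambda\ge 1$ such that for every graph $G$ with maximum degree at most $D$, all $S,T\subseteq V(G)$ and all $k\ge 1$, either there are $k$ paths between $S,T$, every two of which have distance at least two, or some set of fewer than $k\lambda$ vertices meets every $S-T$ path.
\end{thm}

We have not been able to prove that constant congestion suffices when there are many vertices of large degree. But the same method gives a theorem for all graphs, in which no bound depends on the graph:

\begin{thm}\label{general}
Let $q,c\ge 1$ be integers, let $K=\lfloor (q+1)^2/4\rfloor$, and let $\ell=26^Kc$. For every graph $G$ and all $S,T\subseteq V(G)$, either
\begin{itemize}
\item there are $K$ paths between $S,T$ with $c$-congestion at most $q$; or
\item there are at most $q-1$ balls of radius $\ell$ whose union meets every $S-T$ path.
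\end{itemize}
\end{thm}

With $q=\lceil 2\sqrt{k}\rceil-1$, this gives either $k$ paths with $c$-congestion less than $2\sqrt{k}$, or a separator made of fewer than $2\sqrt{k}$ balls. The value of $K$ is within a factor of four of best possible: if $G$ is the disjoint union of $q$ paths between $S,T$, then the second outcome fails, and there is no room for more than $q^2$ paths in the first.

Finally, here is an application. Georgakopoulos and Papasoglu~\cite{agelos} also conjectured a coarse version of the grid theorem, and Albrechtsen and Davies~\cite{gridcounter} disproved it by modifying the construction of~\cite{weak}. In a sufficiently fat $n\times n$ grid minor, the unions of the $i$th row and the $i$th column are $n$ connected sets that pairwise intersect and have $c$-congestion two. In graphs of bounded degree we can always find such sets, with four in place of two:

\begin{thm}\label{bramble}
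For all integers $n,c\ge 1$ and $\Delta\ge 2$ there exists $w$ such that every graph with maximum degree at most $\Delta$ and tree-width at least $w$ has $n$ connected sets of vertices that pairwise intersect and have $c$-congestion at most four.
\end{thm}

The idea of the proofs is as follows. Menger's theorem reroutes all the paths at once, and so loses control of which of them are close together. We fix the paths in stages, and never change a path once it is fixed. Each is chosen to be a {\em shortest} path in a suitable region. It may come close to itself in complicated ways near the boundary of that region, but elsewhere it is locally geodesic. This lets us cover the parts of the fixed paths that still matter by small connected sets, at most two of which are near any vertex. We then choose the later paths so that no two of them use the same set.

Geodesics play a similar role in the proofs for two paths in~\cite{wollan,agelos}, and covers of this kind come from Gromov's asymptotic dimension~\cite{gromov}. The deduction of \ref{bramble} adapts an argument of Reed and Wood~\cite{reedwood}.

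\section{Covering a path}

A set of vertices is {\em connected} if it is nonempty and induces a connected subgraph. If $\cA$ is a family of sets, $V(\cA)$ denotes its union. We will use two easy facts without comment. First, if $\cA$ has $(a+r)$-congestion at most two, then $(N^a[A]:A\in\cA)$ has $r$-congestion at most two. Second, if every vertex in $N^r[X]$ has degree at most $\Delta$, where $\Delta\ge 2$, then $|N^r[X]|\le \Delta^{r+1}|X|$.

Let $S,T\subseteq V(G)$, and let $(A_x:x\in I)$ be a family of connected sets. Its {\em touching graph} has vertex set $I$, and distinct $x,y$ are adjacent if $A_x\cup A_y$ is connected. A {\em route} is a path of the touching graph from some $x$ with $A_x\cap S\ne\emptyset$ to some $y$ with $A_y\cap T\ne \emptyset$, and its {\em support} is the union of the sets $A_z$ over all its vertices $z$. The support of a route includes the vertex set of an $S-T$ path, and two routes with distance at least two in the touching graph have disjoint supports.

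\begin{thm}\label{routes}
If $X\subseteq I$ meets every route, then $\bigcup_{x\in X}A_x$ meets every $S-T$ path of $G$ whose vertices all belong to $\bigcup_{x\in I}A_x$.
\end{thm}
\Proof
Given such a path, choose for each of its vertices some $x$ such that $A_x$ contains it. Consecutive choices are equal or adjacent, so the chosen indices include a route, and one of them belongs to $X$. This proves \ref{routes}.~\bbox

A path $P$ is {\em $r$-straight} at $v\in V(P)$ if every vertex of $P$ with distance at most $r$ from $v$ in $G$ has distance at most $r$ from $v$ in $P$.

\begin{thm}\label{straight}
If $P$ is a shortest $S-T$ path of $G[W]$, and $v\in V(P)$, and $N^r[v]\subseteq W$, then $P$ is $r$-straight at $v$.
\end{thm}
\Proof
Every path of $G$ of length at most $r$ with one end $v$ is a path of $G[W]$, and so cannot be used to shorten $P$. This proves \ref{straight}.~\bbox

Next we need to extend a family of connected sets so as to cover some or all of a path. Let $r\ge 1$ be an integer, let $\cA$ be a family of connected sets, and let $P$ be a path. Partition $V(P)$ into vertex sets of subpaths, called {\em pieces}, such that each piece has at most $16r$ vertices, and, unless there is only one piece, each has at least $8r$ vertices. A piece is {\em near} if its distance from $V(\cA)$ is at most $2r$, and {\em far} otherwise.

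Assign each near piece $J$ to some $A\in \cA$ with $\dist(J,A)\le 2r$, and choose a path of length at most $2r$ between $J$ and $A$, called the {\em link} of $J$. For $A\in\cA$, let $A^+$ be the union of $A$, the pieces assigned to $A$, and the vertex sets of their links. Thus $A^+$ is connected, and
$$A\subseteq A^+\subseteq N^{18r}[A].$$
Now choose some of the far pieces, and call them {\em selected}. The family consisting of the sets $A^+\;(A\in\cA)$ and the selected pieces is an {\em $r$-extension of $\cA$ along $P$}.

\begin{thm}\label{extend}
Let $\cC$ be an $r$-extension of $\cA$ along $P$.
\begin{itemize}
\item If $v$ belongs to a far piece $I$, and $P$ is $4r$-straight at $v$, then every ball of radius $r$ containing $v$ meets at most one member of $\cC$ other than the piece $I$.
\item If $\cA$ has $20r$-congestion at most two, and $P$ is $4r$-straight at every vertex of every selected piece, then $\cC$ has $r$-congestion at most two.
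\end{itemize}
\end{thm}
\Proof
For the first statement, suppose that a ball of radius $r$ contains $v$ and a vertex $x$ of some member $C$ of $\cC$ other than the piece $I$. Since $\dist(x,v)\le 2r$ and $I$ is far, $x\notin V(\cA)$. So there is a piece $J\ne I$ with $\dist(x,J)\le 2r$, such that either $C$ is the selected piece $J$, or $C=A^+$ where $J$ is assigned to $A$. In particular, $J$ determines $C$.

Now $\dist(v,J)\le 4r$, and so $J$ meets the subpath formed by the vertices with distance at most $4r$ from $v$ in $P$. This subpath has at most $8r+1$ vertices, and so it meets at most two pieces, one of which is $I$. Hence there is only one possibility for $J$, and so for $C$.

For the second statement, consider a ball of radius $r$. If it meets a selected piece, then it meets at most one other member of $\cC$, by the first statement. If not, every member of $\cC$ that it meets is a set $A^+$ where $A$ has distance at most $19r$ from its centre, and there are at most two such $A$. This proves \ref{extend}.~\bbox

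\section{The half-integral theorem}

Now we prove \ref{main}. Let $k,c,\Delta$ be given, let $\ell=200^kc$, and let $B=\Delta^{\ell}$. Let $\lambda$ be as in \ref{induced} with $D=2B(\Delta+1)$. For $0\le j\le k$, define
$$\sigma_j=200^{k-j}c, \qquad m_j=(2B\lambda)^{k-j}.$$
We will show that $m=m_0$ satisfies \ref{main}.

Fix $G,S,T$. For $0\le j\le k$, a {\em $j$-stage} consists of $S-T$ paths $P_1\LL P_j$ with $c$-congestion at most two, a set $Y\subseteq V(G)$, and a family $\cC$ of connected subsets of $Y$, called {\em cells}, with the following properties. Here $U=V(P_1)\cup\cdots\cup V(P_j)$ and $\sigma=\sigma_j$.
\begin{itemize}
\item[(a)] There are $m_j$ vertex-disjoint $S-T$ paths in $G[Y]$.
\item[(b)] Every vertex in $N^{\sigma}[Y]$ has degree at most $\Delta$, and has distance at most $c$ from at most one of $P_1\LL P_j$.
\item[(c)] $\cC$ has $\sigma$-congestion at most two, and each cell has at most $\Delta^{\ell-\sigma}$ vertices.
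\item[(d)] For each $u\in U$, at most one cell meets $N^{\sigma}[u]$ without containing $u$.
\item[(e)] If $y\in Y$ and $\dist(y,U)\le \sigma$, then $\dist(y,V(\cC))\le \dist(y,U)$.
\end{itemize}
Informally, $Y$ is the region kept for the later paths. It is far from every place where two of the earlier paths are close, and the cells cover the parts of the earlier paths that come near it.

\begin{thm}\label{nextstage}
If $0\le j<k$ and there is a $j$-stage, then there is a $(j+1)$-stage.
\end{thm}
\Proof
We use the notation above. Let $r=\sigma_{j+1}$; thus $\sigma=200r$ and $r\ge c$. For each cell $C$ let $A_C=N^{100r}[C]$. Let us say $y\in Y$ is {\em free} if it belongs to none of these sets, and for each free vertex $y$ let $A_y=\{y\}$. By (e), every free vertex has distance more than $100r$ from $U$. Let $H$ be the touching graph of the sets $A_x$, where $x$ ranges over the cells and the free vertices. These sets cover $Y$, and are all subsets of $N^{100r}[Y]$.

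\step{1}{There are $m_{j+1}+1$ routes, every two of which have distance at least two in $H$.}
By (b) and (c), each set $A_x$ has at most $B$ vertices, all of degree at most $\Delta$, and each vertex of $G$ belongs to at most two of these sets. Hence $H$ has maximum degree at most $2B(\Delta+1)$. By \ref{routes} and (a), every subset of $V(H)$ that meets all routes has size at least $m_j/B=2m_{j+1}\lambda$. So \ref{induced} gives $2m_{j+1}\ge m_{j+1}+1$ routes as required. This proves (1).

\bigskip

Call one of these routes the {\em first} route, and let $W$ be its support. Let $Z$ be the union of the supports of the other $m_{j+1}$ routes, and call a cell {\em live} if it is a vertex of one of them. Then $W\cap Z=\emptyset$, and there are $m_{j+1}$ vertex-disjoint $S-T$ paths in $G[Z]$. Let $\cA$ be the family of sets $A_C$ with $C$ live. Every vertex in $Z\setminus V(\cA)$ is free.

\step{2}{No vertex of $U$ has distance at most $50r$ from both $W$ and $Z$.}
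Suppose that $w\in W$ and $z\in Z$ both have distance at most $50r$ from $u\in U$. Neither $w$ nor $z$ is free. So $w\in A_C$ for some cell $C$ on the first route, and $z\in A_{C'}$ for some live cell $C'$. These two cells both meet $N^{150r}[u]$, and so by (d), one of them contains $u$. If $u\in C$ then $z\in A_C\subseteq W$, and if $u\in C'$ then $w\in A_{C'}\subseteq Z$. In either case $W\cap Z\ne\emptyset$, a contradiction. This proves (2).

\bigskip

Define
$$W'=W\cup \left(N^{25r}[Z]\setminus N^{2c}[U]\right),$$
and let $P=P_{j+1}$ be a shortest $S-T$ path of $G[W']$. (There is one, since $W\subseteq W'$.)

\step{3}{$P_1\LL P_{j+1}$ have $c$-congestion at most two; and if a vertex $x$ has distance at most $c$ from two of them, then $\dist(x,Z)>49r$.}
Since $W'\subseteq N^{125r}[Y]$, every vertex with distance at most $c$ from $P$ belongs to $N^{\sigma}[Y]$, and the first claim follows from (b). For the second, if $x$ has distance at most $c$ from two of $P_1\LL P_j$, then $\dist(x,Y)>200r$ by (b), and so $\dist(x,Z)>100r$. Otherwise, $x$ has distance at most $c$ from some $p\in V(P)$ and from some $u\in U$. Then $p\in N^{2c}[U]$, and so $p\in W$. By (2), $\dist(u,Z)>50r$, and hence $\dist(x,Z)>49r$. This proves (3).

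\step{4}{If $v\in V(P)$, with $\dist(v,Z)\le 21r$ and $\dist(v,U)>6r$, then $P$ is $4r$-straight at $v$.}
Every vertex of $N^{4r}[v]$ has distance at most $25r$ from $Z$, and distance more than $2r\ge 2c$ from $U$, and so belongs to $W'$. By \ref{straight}, this proves (4).

\bigskip

Let $\cC'$ be an $r$-extension of $\cA$ along $P$, in which the selected pieces are the far pieces with distance at most $r$ from $Z$. Let $Y'=Z\cup V(\cC')$.

\step{5}{Every vertex of a selected piece has distance at most $17r$ from $Z$, and distance more than $83r$ from $U$.}
Let $I$ be a selected piece, and choose $z\in Z$ with $\dist(z,I)\le r$. Since $I$ is far, $z\notin V(\cA)$. So $z$ is free, and $\dist(z,U)>100r$. Since $I\subseteq N^{17r}[z]$, this proves (5).

\bigskip

It follows that $Y'\subseteq N^{18r}[Z]$. We claim that $P_1\LL P_{j+1}$, $Y'$ and $\cC'$ form a $(j+1)$-stage. We must check (a)--(e) with $r$ in place of $\sigma$, and $U\cup V(P)$ in place of $U$.

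Statement (a) holds since $Z\subseteq Y'$. Statement (b) follows from (3) and the old statement (b), since $N^r[Y']\subseteq N^{19r}[Z]\subseteq N^{\sigma}[Y]$.

For (c), the family $\cA$ has $20r$-congestion at most two, because $120r\le\sigma$; and $P$ is $4r$-straight at every vertex of every selected piece, by (4) and (5). So $\cC'$ has $r$-congestion at most two, by \ref{extend}. If $C$ is live, then $A_C^+\subseteq N^{118r}[C]$, and so
$$|A_C^+|\le \Delta^{118r+1}\Delta^{\ell-200r}\le \Delta^{\ell-r}.$$
Each piece has at most $16r\le \Delta^{\ell-r}$ vertices, since $\ell\ge 200r$. Thus (c) holds.

For (d), let $v\in U\cup V(P)$. If $v\in V(\cC')$, the claim follows from (c). So we assume that $v\notin V(\cC')$, and must show that $N^r[v]$ meets at most one member of $\cC'$. We may assume that it meets at least one, and so $\dist(v,Z)\le 19r$. If $\dist(v,U)>6r$, then $v$ belongs to a far piece that is not selected, and the claim follows from (4) and the first statement of \ref{extend}. So we may choose $u\in U$ with $\dist(u,v)\le 6r$. By (5), $N^r[v]$ meets no selected piece. Suppose that it meets $A_C^+$, where $C$ is live. Then $\dist(u,C)\le 6r+r+118r\le \sigma$; and $u\notin C$, since $v\notin A_C$. By the old statement (d), there is at most one such cell $C$. Thus (d) holds.

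For (e), let $y\in Y'$ have distance at most $r$ from $U\cup V(P)$. We may assume that $y\notin V(\cC')$. Hence $y\in Z\setminus V(\cA)$, and so $y$ is free, and $\dist(y,U)>100r$. Consequently a vertex of $U\cup V(P)$ closest to $y$ belongs to a piece with distance at most $r$ from $Z$. This piece is near or selected, and so is a subset of $V(\cC')$. Thus (e) holds. This proves \ref{nextstage}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
Let $Y$ be the set of vertices that have distance more than $\ell$ from every vertex of degree more than $\Delta$. If the second outcome of \ref{main} does not hold, then by Menger's theorem there are $m_0$ vertex-disjoint $S-T$ paths in $G[Y]$. So $Y$, with no paths and no cells, is a $0$-stage. By $k$ applications of \ref{nextstage} there is a $k$-stage, and its paths satisfy the first outcome. This proves \ref{main}.~\bbox

\section{General graphs}

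When degrees are unbounded, a single ball can meet any number of vertex-disjoint paths, and we can no longer keep a region in reserve. Instead we choose the paths in groups, and allow each group to use every cell once.

\bigskip
\noindent{\bf Proof of \ref{general}.}\ \
We assume that the second outcome does not hold. Since
$$K=q+(q-2)+(q-4)+\cdots,$$
summed over the positive terms, we may choose the $K$ paths in groups of these sizes, smallest group first. We will arrange that:
\begin{itemize}
\item[($*$)] if a ball of radius $c$ meets a path of some group, then it meets at most two paths of each later group.
\end{itemize}
This is enough. For if the first group that a ball of radius $c$ meets has size $q-2s$, then there are $s$ later groups, and so the ball meets at most $(q-2s)+2s=q$ paths.

For $0\le n\le K$, let $\sigma_n=26^{K-n}c$. An {\em $n$-cover} is a family of connected sets, with $\sigma_n$-congestion at most two, such that each is a subset of a ball of radius $\ell-\sigma_n$, and their union includes the vertex sets of the first $n$ paths. The empty family is a $0$-cover.

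Suppose that we have chosen some of the groups, containing $n<K$ paths in total, and that $\cC$ is an $n$-cover. Let $M\le q$ be the size of the next group. For $C\in \cC$ let $A_C=N^{2c}[C]$. Since $\sigma_n\ge 26c$, each $A_C$ is a subset of a ball of radius $\ell$. Let $F$ be the set of vertices that belong to none of these sets, and let $A_y=\{y\}$ for $y\in F$. Let $H$ be the touching graph of $(A_x:x\in \cC\cup F)$.

\step{1}{There are routes $R_1\LL R_M$, not necessarily distinct, such that each member of $\cC$ is a vertex of at most one of them.}
Replace each vertex of $H$ in $F$ by $M$ copies, and apply Menger's theorem. If there are $M$ vertex-disjoint routes in the new graph, they yield the routes we need. If not, some set of fewer than $M$ vertices meets all its routes. This set misses a copy of each vertex in $F$, and so its intersection with $\cC$ meets every route of $H$. By \ref{routes}, there are at most $q-1$ balls of radius $\ell$ whose union meets every $S-T$ path, a contradiction. This proves (1).

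\bigskip

For $1\le i\le M$, let $W_i$ be the union of $F$ and the support of $R_i$, and let $Q_i$ be a shortest $S-T$ path of $G[W_i]$. The next group is $Q_1\LL Q_M$.

\step{2}{Every ball of radius $c$ that meets one of the first $n$ paths meets at most two of $Q_1\LL Q_M$.}
Such a ball meets $V(\cC)$, and so is disjoint from $F$. Hence, if it meets $Q_i$, it meets $A_C$ for some $C\in\cC$ on $R_i$. There are at most two members of $\cC$ with distance at most $3c\le \sigma_n$ from the centre of the ball, and each is on at most one of the routes. This proves (2).

\step{3}{There is an $(n+M)$-cover.}
We construct $(n+i)$-covers $\cC_i$ with $V(\cC)\subseteq V(\cC_i)$, for $0\le i\le M$, starting with $\cC_0=\cC$. Given $\cC_{i-1}$, let $r=\sigma_{n+i}\ge c$, and let $\cA=(N^{6r}[C]:C\in \cC_{i-1})$. Since $\sigma_{n+i-1}=26r$, the family $\cA$ has $20r$-congestion at most two. Let $\cC_i$ be an $r$-extension of $\cA$ along $Q_i$ in which all the far pieces are selected. Its union includes $V(\cC_{i-1})\cup V(Q_i)$.

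If $v$ belongs to a far piece, then $\dist(v,V(\cC))>8r$, and so $N^{4r}[v]\subseteq F\subseteq W_i$. By \ref{straight} and \ref{extend}, $\cC_i$ has $r$-congestion at most two. Each set $A^+$ is a subset of a ball of radius $(\ell-26r)+6r+18r\le \ell-r$, and each piece is a subset of a ball of radius $16r\le \ell-r$. This proves (3).

\bigskip

By (2) and (3), we can continue until all the groups have been chosen, and ($*$) holds. This proves \ref{general}.~\bbox

\section{Large tree-width}

For \ref{bramble} we need two standard results. The first follows from the grid theorem of Robertson and Seymour~\cite{GM5}, by choosing one vertex from each branch set in the top row of an $N\times N$ grid minor. The second is due to Mader~\cite{mader}.

\begin{thm}\label{welllinked}
For every $N\ge 1$ there exists $w$ such that every graph with tree-width at least $w$ has a set $X$ of $N$ vertices, all in one component, such that for all disjoint $X_1,X_2\subseteq X$ with $|X_1|=|X_2|$, there are $|X_1|$ vertex-disjoint paths between $X_1,X_2$.
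\end{thm}

\begin{thm}\label{dense}
For every $n\ge 1$ there is an integer $d\ge 1$ such that every non-null graph $J$ with at least $d|V(J)|$ edges has a $K_n$ minor.
\end{thm}

We also need the following.

\begin{thm}\label{farsets}
For all integers $n,m,c\ge 1$ and $\Delta\ge 2$ there exists $N$ with the following property. Let $G$ be a connected graph with maximum degree at most $\Delta$, and let $X\subseteq V(G)$ with $|X|=N$. Then there are $n$ connected sets, pairwise with distance more than $2c$, each containing at least $m$ vertices of $X$.
\end{thm}
\Proof
Let $N\ge 2m$, and let $X=\{x_1\LL x_N\}$. Let $F_1$ be the tree with one vertex $x_1$. For $2\le i\le N$, let $R_i$ be a shortest path from $x_i$ to $F_{i-1}$, with end $f_i$ in $F_{i-1}$, and let $F_i=F_{i-1}\cup R_i$. Then $F_N$ is a tree, and we root it at $x_1$.

As long as at least $m$ vertices of $X$ remain, choose a deepest vertex that has at least $m$ remaining descendants in $X$ (counting itself), and remove it and its descendants. This removes disjoint subtrees $A_1\LL A_p$, with roots $g_1\LL g_p$ say, each containing at least $m$ and at most $\Delta m$ vertices of $X$. Thus $N/(2\Delta m)\le p\le N$. Let $L=\{f_2\LL f_N,g_1\LL g_p\}$.

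\step{1}{If $a\ne b$ and $\dist(A_a,A_b)\le 2c$, then some vertex in $L$ has distance at most $4c$ from both $A_a$ and $A_b$.}
Choose $u\in V(A_a)$ and $v\in V(A_b)$ with $\dist(u,v)\le 2c$. Choose $i$ minimum with $u,v\in V(F_i)$. Then $i\ge 2$, and we may assume that $u\notin V(F_{i-1})$. If $v\in V(F_{i-1})$, then $\dist(u,f_i)=\dist(u,F_{i-1})\le 2c$, and $f_i$ will do. Otherwise $u,v$ both belong to $R_i$, and so the path of $F_N$ between them has length at most $2c$. This path contains $g_a$ or $g_b$. This proves (1).

\bigskip

Make a graph on $\{1\LL p\}$, in which distinct $a,b$ are adjacent if $\dist(A_a,A_b)\le 2c$. A ball of radius $4c$ meets at most $\Delta^{4c+1}$ of the subtrees, and so by (1), this graph has at most $2N\Delta^{8c+2}$ edges. Its average degree is therefore at most $8m\Delta^{8c+3}$, which does not depend on $N$. By Tur\'an's theorem, it has a stable set of size $n$ if $N$ is large enough. This proves \ref{farsets}.~\bbox

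The rest of the argument is the dichotomy of Reed and Wood~\cite{reedwood}, with \ref{bdddegree} in place of Menger's theorem.

\bigskip
\noindent{\bf Proof of \ref{bramble}.}\ \
Let $d$ be as in \ref{dense}, and let $k=2dn^4$. Let $m$ be as in \ref{bdddegree}, with $c$ replaced by $2c$. Let $N$ be as in \ref{farsets}, with $m$ replaced by $m+1$, and let $w$ be as in \ref{welllinked}.

Now let $G$ have maximum degree at most $\Delta$ and tree-width at least $w$. By \ref{welllinked} and \ref{farsets}, there are connected sets $A_1\LL A_n$, pairwise with distance more than $2c$, such that every two are joined by $m+1$ vertex-disjoint paths. By \ref{bdddegree}, for $1\le i<j\le n$ there is a family $\cP_{ij}$ of $k$ paths between $A_i,A_j$, with $2c$-congestion at most two. Let us say two paths are {\em close} if they have distance at most $2c$.

Suppose first that for some two of these families, there are at least $2dk$ close pairs with one member in each. The bipartite graph of close pairs has $2k$ vertices, and so has a $K_n$ minor, by \ref{dense}. For $1\le i\le n$, let $B_i$ be the set of vertices with distance at most $c$ from some path in the $i$th branch set. Then $B_1\LL B_n$ are connected and pairwise intersect. If $N^c[v]$ meets $B_i$, then $N^{2c}[v]$ meets a path in the $i$th branch set. But $N^{2c}[v]$ meets at most two paths from each of the two families, and so $B_1\LL B_n$ have $c$-congestion at most four.

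So we may assume that every two of the families have fewer than $2dk$ close pairs. Choose $P_{ij}\in \cP_{ij}$ uniformly and independently at random. Any two of these paths are close with probability less than $2d/k=n^{-4}$, and so there is a choice in which no two are close. Let
$$B_i=A_i\cup\bigcup_{j>i}V(P_{ij}).$$
Again $B_1\LL B_n$ are connected and pairwise intersect. A ball of radius $c$ meets at most one of the sets $A_i$, and at most one of the paths $P_{ij}$, and so meets at most two of $B_1\LL B_n$. This proves \ref{bramble}.~\bbox

\section{What is still open?}

\subsection*{Unbounded degree}

The main question is whether \ref{bdddegree} and \ref{general} have a common strengthening as regards congestion:

\begin{thm}\label{halfconj}
{\bf Conjecture:} For all integers $k,c\ge 1$ there exist $\ell,m$ such that for every graph $G$ and all $S,T\subseteq V(G)$, either there are $k$ paths between $S,T$ with $c$-congestion at most two, or there are at most $m$ balls of radius $\ell$ whose union meets every $S-T$ path.
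\end{thm}

We cannot prove this even with two replaced by a larger constant. In the proof of \ref{nextstage}, the bounds on degrees and on the sizes of cells are needed only for step (1). Without them, we do not see how to choose the first route so that its cells, together with a few more balls, do not separate $S$ from $T$.

\subsection*{Better bounds}

Our value of $m$ in \ref{bdddegree} grows very quickly with $k$. Could it be linear in $k$, for fixed $c$ and $\Delta$, as in \ref{induced}? It would also be good to know whether the radius $\ell$ in \ref{general} can be made independent of $q$, and whether four can be replaced by two in \ref{bramble}.

\end{document}
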